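\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\us}{u^\sharp}
\newcommand{\vk}{\varkappa}

\begin{document}

\title[Global Existence for Damped DNLS]{Global Existence for the Damped and Driven Derivative Nonlinear Schr\"odinger Equation with Arbitrary Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness, on the line and on the circle, for the derivative nonlinear Schr\"odinger (DNLS) equation with linear damping, an external potential and a force. The damping may be arbitrarily weak, and the data, potential and force may be arbitrarily large. The equation is mass-critical and its scattering data are not conserved. We also show that the a priori bound of the integrable equation fails for it: weak damping can amplify a soliton by an arbitrarily large factor.
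\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{D}
iu_t+u_{xx}+i(|u|^2u)_x+i\Gamma(t,x)u=if(t,x),\qquad u(0)=u_0,
\end{equation}
where $x$ ranges over $\K=\R$ or a circle $\K=\R/L\mathbb Z$. Here $\re\Gamma$ is a damping rate, $\im\Gamma$ is an external potential and $f$ is a force. Damped and driven equations of this type model Alfv\'en waves in a plasma \cite{HKBM,SLPS}. When $\Gamma=f=0$ we recover the DNLS equation
\begin{equation}\label{DNLS}
iq_t+q_{xx}+i(|q|^2q)_x=0,
\end{equation}
which is completely integrable \cite{KN}. It conserves
\begin{gather*}
M=\int|q|^2,\qquad P=\int\im(\bar qq_x)+\tfrac12|q|^4,\\
E=\int|q_x|^2+\tfrac32\im(|q|^2\bar qq_x)+\tfrac12|q|^6,
\end{gather*}
and its scaling $q\mapsto\lambda^{1/2}q(\lambda^2t,\lambda x)$ preserves the mass $M$. Our main result is the following.

\begin{theorem}\label{main}
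Let $m\in\{1,2\}$ if $\K=\R$, and $m=2$ if $\K$ is a circle. Suppose that $\Gamma\in C([0,\infty),W^{m,\infty})$, that $f\in C([0,\infty),H^m)$, and that $\re\Gamma\ge\gamma$ for some $\gamma>0$. Then for every $u_0\in H^m(\K)$, problem \eqref{D} has a unique solution $u\in C([0,\infty),H^m)$. On bounded time intervals it depends continuously on $u_0$.
\end{theorem}

The functionals $M,P,E$ control the $H^1$ norm only for $M<4\pi$ \cite{HO,Wu}. The obstruction is the family of algebraic solitons
\begin{equation}\label{alg}
Q_\lambda(x)=\sqrt{8\lambda}\,e^{i\lambda x}\frac{2\lambda x+i}{(2\lambda x-i)^2},\qquad\lambda>0,
\end{equation}
which have $M=4\pi$ and $P=E=0$ at every scale. Jenkins, Liu, Perry and Sulem \cite{JLPS} removed the mass restriction for \eqref{DNLS} in $H^{2,2}(\R)$, by inverse scattering with arbitrary spectral singularities. Bahouri and Perelman \cite{BP} then treated $H^{1/2}(\R)$, and Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV} reached $L^2(\R)$. Large data in $H^1$ of the circle were treated recently in \cite{BP2}. On the line, the bound of \cite[Theorem 1.2 and Corollary 1.3]{HKV} and scaling give, for $H^1$ solutions of \eqref{DNLS},
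\begin{equation}\label{apriori}
\|q_x(t)\|_2\le C_*\|q_x(s)\|_2\qquad(s,t\in\R),
\end{equation}
where $C_*$ depends only on an upper bound for the mass.

All of these large-data results depend on exact conservation of spectral data. We know of no earlier one for \eqref{D} with damping. Dissipation alone is no reason to expect global existence, since the mass-critical NLS equation still blows up under linear damping \cite{Da}. In fact damping destroys \eqref{apriori}. For $\lambda>0$ and $0<\theta<\pi$, the bright solitons of \eqref{DNLS} have profiles
\[
Q_{\lambda,\theta}=\varphi\exp\Big(i\lambda x\cos\theta-\frac{3i}4\int_{-\infty}^x\varphi^2\Big),\qquad
\varphi^2=\frac{4\lambda\sin^2\theta}{\cosh(2\lambda x\sin\theta)-\cos\theta}.
\]

\begin{theorem}\label{amp}
Fix $\theta_0\in(0,\pi)$ and $s_1>0$, and set
\begin{equation}\label{law}
\theta(s)=\pi-(\pi-\theta_0)e^{-2s},\qquad\lambda(s)=e^{2s}\frac{\sin\theta(s)}{\sin\theta_0}.
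\end{equation}
Let $u$ solve \eqref{D} on $\R$ with $\Gamma=\gamma$, $f=0$ and $u_0=Q_{1,\theta_0}$. Then, as $\gamma\downarrow0$,
\[
\sup_{0\le s\le s_1}\ \inf_{\vartheta,y}\big\|u(s/\gamma)-e^{i\vartheta}Q_{\lambda(s),\theta(s)}(\cdot-y)\big\|_{H^1}=O(\gamma^{1/2}).
\]
Consequently, for every fixed $\gamma>0$, the ratio $\sup_{t\geq 0}\|u_x(t)\|_2/\|u_x(0)\|_2$ is unbounded over solutions of mass less than $4\pi$.
\end{theorem}

Formal perturbation theory for DNLS solitons goes back to \cite{WM}. A similar ``quasicollapse'' under weak dissipation was observed numerically, on a nonzero background, in \cite{SLPS}.

We do not obtain bounds that are uniform in time, and we do not treat a real potential without damping. Damping does not commute with the usual gauge transformations, so our results concern the form \eqref{D} of the equation.

\subsection{The Spectral Method: No Damping}
Let $A(z;u)$ be the reciprocal transmission coefficient of the Kaup--Newell problem, normalized to equal $1$ at infinity. As in \cite{KVZ,KT}, its values off the real axis give conserved quantities. We use
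\[
F_\kappa(u)=-2\kappa^2\Arg A(i\kappa;u),
\]
which is a version of the energy truncated at frequency $\kappa$. The algebraic solitons have $A\equiv1$, and we call any potential with this property \emph{invisible}. It was discovered in \cite{BP} that a concentrating solution is made of invisible potentials. There and in \cite{HKV}, concentration is then excluded because the zeros of $A$ cannot move.

\subsection{The Spectral Method: Damping}
Under damping the zeros do move, and Theorem \ref{amp} shows that they can move far. We argue instead that blow-up would dissipate more energy than is available. There are three steps.
\begin{enumerate}
\item[(i)] At a finite blow-up time, $F_\kappa$ is bounded below uniformly in large $\kappa$.
\item[(ii)] Damping strictly decreases $F_\kappa$ at a single algebraic soliton.
\item[(iii)] At most times, a concentrating solution consists of well separated single algebraic solitons and a remainder of relatively small amplitude.
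\end{enumerate}
By (ii) and (iii), each time interval of length $S\|u_x\|_2^{-2}$, with $S$ large, costs a fixed amount of energy. Blow-up requires infinitely many such intervals, and this contradicts (i). To prove (iii), we show that every other nonzero invisible solution has a translation-invariant spectral coordinate that grows linearly in time. Such solutions cannot be charged by an invariant measure. For explicit rational solutions of the massive Thirring model, a related slow separation is described in \cite{ZHFP}.

Section \ref{sec:direct} treats $A$ and $F_\kappa$. Section \ref{sec:inv} describes invisible potentials and proves (ii) and (iii). Theorem \ref{main} is proved in Section \ref{sec:global} and Theorem \ref{amp} in Section \ref{sec:amp}. Appendix \ref{app} contains the local theory.

We write $\langle g,h\rangle=\re\int g\bar h$, and $d\mathcal I(u)h$ for the derivative of a functional $\mathcal I$ at $u$ in the direction $h$. On the line we put $L=\infty$. On the circle we may assume $L\ge1$ by scaling. A sequence of domains $\K_n$ is \emph{expanding} if $\K_n=\R$ for all $n$, or if the $\K_n$ are circles of lengths $L_n\to\infty$. By an \emph{algebraic soliton} we mean any function $e^{i\vartheta}Q_\lambda(\cdot-y)$.

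\section{The Direct Scattering Map}\label{sec:direct}

\subsection{The scattering problem in the $z$ variable}
For $\im z>0$ and $u,\us\in L^2$, consider
\begin{equation}\label{S}
\beta_x=iz\beta+u\alpha,\qquad\alpha_x=\tfrac z2\us\beta.
\end{equation}
With $\us=\bar u$ and $z=-2\zeta^2$, this is the Kaup--Newell problem after a diagonal change of unknowns. We take $\us=\bar u$ unless stated otherwise. An independent $\us$ is allowed only so that we can use Cauchy estimates.

Solve the first equation for $\beta$ and apply Gronwall's inequality to the second. This shows that the left-to-right transfer matrix across any interval, acting on $(|z|^{1/2}\beta,\alpha)$, is bounded by a constant depending only on $\arg z$, $\|u\|_2$ and $\|\us\|_2$.

On the line, the \emph{Jost solution} is the solution with $(\beta,\alpha)\to(0,1)$ as $x\to-\infty$, and we set $a=\alpha(+\infty)$. On the circle, $a$ is the trace of the transfer matrix across a period. In both cases put
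\[
A(z;u)=a\exp\Big(-\frac i2\int u\us\Big).
\]
This function is holomorphic in $(z,u,\us)$. Hence, for $\|u\|_2\le K$ and $z$ in a sector $\eta\le\arg z\le\pi-\eta$,
\begin{equation}\label{lip}
|A(z;u)|\le C(K,\eta),\qquad|dA(z;u)h|\le C(K,\eta)\|h\|_2,
\end{equation}
uniformly in $|z|$ and $L$. Scaling acts by $A(\lambda z;\lambda^{1/2}u(\lambda\,\cdot))=A(z;u)$.

Call $u\in\mathcal S(\R)$ \emph{regular} if $a$ has no real zeros and its finitely many zeros $z_j\in\C^+$ are simple. We use the following facts from \cite[\S2.1]{BP}, in whose notation $A(z;u)=\overline{\tilde a_u(-\bar z/2)}$. Regular potentials are dense in $\mathcal S(\R)$. For each of them, $d\mu=\frac2{\pi\xi}\log|a(\xi)|\,d\xi$ is a positive measure on $\R$, and
\begin{gather}
A(z;u)=\prod_j\frac{z-z_j}{z-\bar z_j}\,\exp\Big(-\frac i2\int\frac{\xi}{\xi-z}\,d\mu(\xi)\Big),\label{trace}\\
M(u)=\mu(\R)+4\sum_j\theta_j,\qquad\theta_j=\pi-\arg z_j.\label{mass}
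\end{gather}
If no $z_j$ lies on $i[\kappa,\infty)$, the continuous argument of \eqref{trace} on that ray which vanishes at infinity takes the value
\begin{equation}\label{arg}
-\frac12\int\frac{\xi^2}{\xi^2+\kappa^2}\,d\mu+\sum_j\Arg(\kappa^2+z_j^2)
\end{equation}
at $i\kappa$. A zero with $\re z_j<0$ contributes a number in $(-2\theta_j,0)$.

\subsection{Truncated energies}
Set
\[
T=\kappa(\kappa+\partial_x)^{-1},\quad B=1-T,\quad\omega_\kappa(u)=\kappa^{-1/2}\|Tu\|_\infty,\quad H_\kappa(u)=\kappa^2\|Bu\|_2^2.
\]
Note that $H_\kappa(u)=\|Tu_x\|_2^2$. We also put $H_\infty(u)=\|u_x\|_2^2$ and $F_\infty=E$.

We always assume $\kappa L\ge1$. Then $T$ is a contraction on every $L^p$, and its convolution kernel has $L^2$ norm $O(\kappa^{1/2})$. By density, $\omega_\kappa(u)\to0$ as $\kappa\to\infty$ for each $u\in L^2$. Hilbert's inequality, applied to $\int|\hat u(\xi)|(\kappa+|\xi|)^{-1}d\xi$ or to the corresponding sum, gives
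\begin{equation}\label{hilb}
\int_{1/L}^\infty\omega_\kappa(u)^2\,\frac{d\kappa}\kappa\le C\|u\|_2^2.
\end{equation}
Since $\kappa B(\Gamma u)=\Gamma\kappa Bu+T(\Gamma_xTu)$, we have, for $\re\Gamma\ge\gamma$ and $\kappa\le\infty$,
\begin{equation}\label{dH}
dH_\kappa(u)(f-\Gamma u)\le-2\gamma H_\kappa(u)+2H_\kappa(u)^{1/2}\big(\|\Gamma_x\|_\infty\|u\|_2+\|f_x\|_2\big).
\end{equation}

\begin{lemma}\label{ric}
Let $\|u\|_2,\|\us\|_2\le K$, $\kappa L\ge C(K)$ and $\omega_\kappa(u)\le c(K)$. Then
\begin{equation}\label{w}
w=Tu-\frac i{2\kappa}T(\us w^2)
\end{equation}
has a solution with $\|w\|_\infty\le2\kappa^{1/2}\omega_\kappa(u)$, and $A(i\kappa;u)=\exp(\ell_\kappa+\mathcal N_\kappa+O(e^{-\kappa L}))$, where
\[
\ell_\kappa=-\frac i2\int\us Bu,\qquad\mathcal N_\kappa=\frac1{4\kappa}\int(T^t\us)\us w^2,\qquad|\mathcal N_\kappa|\le K^2\omega_\kappa(u)^2.
\]
Here $T^t=\kappa(\kappa-\partial_x)^{-1}$. For $\us=\bar u$ we have $-2\kappa^2\im\ell_\kappa=H_\kappa(u)$.
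\end{lemma}

\begin{proof}
Since $\|T(\us w^2)\|_\infty\le C\kappa^{1/2}K\|w\|_\infty^2$, equation \eqref{w} is solved by contraction in the stated ball, and then $\|w\|_2\le2K$. The functions $\alpha=\exp(\frac i2\int^x\us w)$ and $\beta=\alpha w/\kappa$ solve \eqref{S} at $z=i\kappa$. On the line this gives $a=\exp(\frac i2\int\us w)$. On the circle that number is an eigenvalue of the transfer matrix, whose determinant is $e^{-\kappa L}$. Now substitute \eqref{w} for $w$.
\end{proof}

In particular $A(i\kappa;u)\to1$ as $\kappa\to\infty$, for each $u\in L^2$.

\begin{lemma}\label{F}
\begin{enumerate}
\item[(i)] On bounded subsets of $H^1$, the functional $F_\kappa-H_\kappa-(E-H_\infty)$ and its differential are $O(\kappa^{-1})$ as $\kappa\to\infty$, uniformly in $L\ge1$.
\item[(ii)] If $\|u\|_2,\|h\|_2\le K$, $\kappa L\ge C(K)$ and $|A(i\kappa;u)-1|\le\frac12$, then
\[
\kappa^{-2}|dF_\kappa(u)h-dH_\kappa(u)h|\le C(K)\big(\omega_\kappa(u)^2+\omega_\kappa(h)^2+e^{-\kappa L}\big).
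\]
\item[(iii)] For each $u\in L^2$, we have $\liminf_{\kappa\to\infty}F_\kappa(u)>-\infty$.
\item[(iv)] If $\|u\|_2\le K$, $L\|u_x\|_2\ge C(K)$ and $E(u)\le\frac14\|u_x\|_2^2$, then
\[
\|u\|_6^3\ge\tfrac12\|u_x\|_2,\qquad H_\kappa(u)\ge c(K)\min(\kappa^2,\|u_x\|_2^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u,\us$ bounded in $H^1$, equation \eqref{w} gives
\[
w=u-\kappa^{-1}Tu_x-\tfrac i{2\kappa}\us u^2+O_{L^2}(\kappa^{-2}).
\]
Also $T^t\us=\us+\kappa^{-1}T^t\us_x$, and both $1-T$ and $1-T^t$ are $O(\kappa^{-1})$ from $H^1$ to $L^2$. After an integration by parts,
\[
\mathcal N_\kappa=\frac1{4\kappa}\int(u\us)^2-\frac1{4\kappa^2}\int\big(3(\us)^2uu_x+i(u\us)^3\big)+O(\kappa^{-3}).
\]
The error is holomorphic, so its differential obeys the same bound. Put $\us=\bar u$ and take imaginary parts.

(ii) If $\omega_\kappa(u)+\omega_\kappa(h)$ is small, apply Lemma \ref{ric} to $(u+sh,\bar u+s\bar h)$ for complex $|s|\le1$ and use the Cauchy estimate. Otherwise use \eqref{lip}.

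(iii) Write $H=H_\kappa(u)$, $\omega=\omega_\kappa(u)$ and $Y=\|w\|_6^3$, and recall that $\omega\to0$. We have $\|u-Tu\|_2=\|u-T^tu\|_2=H^{1/2}/\kappa$, and
\[
\|u-w\|_2\le H^{1/2}/\kappa+Y/(2\kappa)+2\omega^2\|u-w\|_2.
\]
Thus $u$ and $T^tu$ both differ from $w$ by $O((H^{1/2}+Y)/\kappa)$ in $L^2$. If we replace them by $w$ in $\mathcal N_\kappa$, the integral becomes real. Therefore
\[
\kappa^2|\im\mathcal N_\kappa|\le C(H^{1/2}+Y)Y+C\omega^2(H+Y^2).
\]
Young's inequality gives $\|T(\bar uw^2)\|_6\le C\kappa^{1/2}\|u\|_2\|w\|_\infty\|w\|_6$, so $Y\le C\|Tu\|_6^3$. Split $u$ at a fixed large frequency, and apply the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|g\|_6^3\le C\|g\|_2^2\big(\|g_x\|_2+L^{-1}\|g\|_2\big)
\end{equation}
to the high frequencies. For every $\eta>0$ we get $\|Tu\|_6^3\le\eta H^{1/2}+C(u,\eta)$. Hence $F_\kappa(u)\ge\frac12H-C(u)$ for large $\kappa$.

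(iv) The first bound follows from $E\ge\|u_x\|_2^2-\frac32\|u\|_6^3\|u_x\|_2$. Applying \eqref{GN} to $Tu$ and $Bu$, we then find
\[
\|u_x\|_2\le C\big(K^2H_\kappa^{1/2}+\kappa^{-2}H_\kappa\|u_x\|_2+K^3/L\big),
\]
which gives the second bound.
\end{proof}

\subsection{Limits of scattering data}
Factorizations like the next one also appear in \cite{BP,HKV}.

\begin{lemma}\label{fact}
Let $\K_n$ be expanding, let $v_n$ be bounded in $L^2(\K_n)$, and suppose $v_n\to q$ in $L^2_{\rm loc}(\R)$. Put $r_n=v_n-q$, where on a circle $q$ is restricted to $[-L_n/2,L_n/2]$. Then, locally uniformly in $z\in\C^+$,
\[
A(z;v_n)=A(z;q)A(z;r_n)+o(1).
\]
The same holds for pairs $(v_n,v_n^\sharp)$. On a circle, $A(z;r_n)$ differs by $o(1)$ from the coefficient of $r_n\mathbf 1_{[0,L_n]}$ on the line.
\end{lemma}

\begin{proof}
Let $l_n\to\infty$ slowly. By \eqref{lip} we may replace $q$ by $q\mathbf 1_{|x|<l_n}$ and $r_n$ by $r_n\mathbf 1_{|x|>2l_n}$. The transfer matrix across a gap of length $l_n$ is $\operatorname{diag}(e^{izl_n},1)$, which tends to $\operatorname{diag}(0,1)$. All other transfer matrices are bounded. So, up to $o(1)$, each coefficient $a$ is the product of the $(2,2)$ entries of the transfer matrices across the pieces of the potential. The masses add.
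\end{proof}

\begin{lemma}\label{closure}
Let $u_n$ be bounded in $L^2(\R)$, and suppose $A(\cdot;u_n)\to A_\infty$ on $\C^+$. Then $A_\infty$ is a unimodular constant times an expression \eqref{trace}, in which $\mu$ is a finite positive measure and the possibly infinite sequence $z_j$ satisfies $\sum\theta_j<\infty$. If moreover $A_\infty(i\kappa)\to1$ as $\kappa\to\infty$, then
\[
\liminf_{\kappa\to\infty}\big(-2\kappa^2\Arg A_\infty(i\kappa)\big)>-\infty.
\]
\end{lemma}

\begin{proof}
We may take $u_n$ regular. Order its zeros so that $\theta_j^n$ is nonincreasing in $j$. Then $\theta_j^n\le C/j$ by \eqref{mass}. Along a subsequence, for each $j$, the $j$th factor in \eqref{trace} tends to a Blaschke factor or to a unimodular constant. For small $\theta_j$, and uniformly in $\xi_j=-|z_j|$,
\[
\log\frac{z-z_j}{z-\bar z_j}=-2i\theta_j\frac{\xi_j}{\xi_j-z}+O_z(\theta_j^2).
\]
Let $J_n\to\infty$ slowly. The product over $j\le J_n$ converges. The remaining factors can be absorbed, up to $o(1)$, by adding $4\sum_{j>J_n}\theta^n_j\delta_{\xi^n_j}$ to $\mu_n$. Take a weak limit of these measures on $\R\cup\{\infty\}$. An atom at infinity contributes a unimodular constant. This proves the representation.

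By dominated convergence, the expression \eqref{trace} tends to $1$ along the imaginary axis. Under the last hypothesis, the constant is therefore $1$, and $\Arg A_\infty(i\kappa)$ equals \eqref{arg} for large $\kappa$. Only finitely many zeros have $\re z_j\ge0$, and each of these contributes $O(\kappa^{-2})$. All other terms are nonpositive.
\end{proof}

\subsection{Time evolution of the scattering data}
The following standard facts are proved in Appendix \ref{app}.

\begin{proposition}\label{local}
Under the hypotheses of Theorem \ref{main}, problem \eqref{D} has a unique maximal solution $u\in C([0,t_*),H^m)$, which depends continuously on $u_0$. If $t_*<\infty$, then $\|u_x\|_2$ is unbounded on $[0,t_*)$. For $\mathcal I=M,P,E$ or $A(z;\cdot)$,
\begin{equation}\label{evol}
\frac d{dt}\mathcal I(u)=d\mathcal I(u)h,\qquad h=f-\Gamma u.
\end{equation}
Finally, solutions of \eqref{DNLS} are unique in $L^\infty_tH^1(\R)$.
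\end{proposition}

If $q$ is a Schwartz solution of \eqref{DNLS}, the second equation of the Lax pair \cite{KN} shows that its Jost solution satisfies
\begin{equation}\label{Lax}
\beta_t=-\big(iz^2+\tfrac i2z|q|^2\big)\beta+g\alpha,\qquad\alpha_t=\tfrac z2g^*\beta+\tfrac i2z|q|^2\alpha.
\end{equation}
Here $g=iq_x-zq-|q|^2q$ and $g^*(z)=\overline{g(\bar z)}$. By approximation, \eqref{Lax} holds for $H^1$ solutions at almost every $x$, with coefficients that are locally square integrable in $t$.

\section{Potentials with Trivial Scattering Data}\label{sec:inv}

Recall that $q\in H^1(\R)$ is invisible if $A(\cdot;q)\equiv1$.

\begin{lemma}\label{limits}
Let $\K_n$ be expanding and let $v_n$ be bounded in $H^1(\K_n)$. If $A(i\kappa;v_n)\to1$ for every $\kappa>0$, and $v_n\to q$ locally uniformly, then $q$ is invisible.
\end{lemma}

\begin{proof}
By Lemma \ref{fact} and Montel's theorem, $A(\cdot;q)A_\infty\equiv1$, where $A_\infty$ is as in Lemma \ref{closure}. Neither factor vanishes. If $\mu_1,\mu_2$ are their measures, then $\int\xi(\xi-z)^{-1}d(\mu_1+\mu_2)$ is constant. It tends to $0$ as $z\to i\infty$. Taking its real part at $z=i$ shows that both measures are supported at $0$. So $A(\cdot;q)$ is constant, and the constant is $1$.
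\end{proof}

\subsection{Rational Jost solutions}
We first recall the B\"acklund transformation of \cite{PSS}, which was also used in \cite{BP,HKV}, and verify it in our variables. Let $u$ be regular, let $a(z_1)=0$, and let $(\beta_1,\alpha_1)$ be the Jost solution at $z_1$. Then $\Delta=\frac{z_1}2|\beta_1|^2-|\alpha_1|^2$ never vanishes. Put
\[
p=-\frac{\bar\Delta}{\bar z_1\Delta},\quad s=-\frac{2i(\im z_1)\beta_1\bar\alpha_1}{\bar z_1\Delta},\quad
D=\begin{pmatrix}1+pz&s\\ \frac z2\bar s&1+\bar pz\end{pmatrix},\quad\tilde u=\frac{pu-is}{\bar p}.
\]
The pair $(p,s)$ is the unique solution of $D(z_1)(\beta_1,\alpha_1)^t=0$. Indeed, after conjugation of the second equation this is a linear system with determinant $\bar z_1\Delta$.

Let $U$ and $\tilde U$ be the matrices of \eqref{S} for $u$ and $\tilde u$. By the choice of $\tilde u$, the matrix $D_x+DU-\tilde UD$ has the form $\left(\begin{smallmatrix}c_1z&c_2\\ z\bar c_2/2&\bar c_1z\end{smallmatrix}\right)$. At $z_1$ it annihilates $(\beta_1,\alpha_1)^t$, so it vanishes. Thus $D$ maps solutions for $u$ to solutions for $\tilde u$.

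The ratio $\beta_1/\alpha_1$ decays rapidly at $-\infty$, and its reciprocal decays rapidly at $+\infty$, together with all derivatives. Hence $\tilde u$ is Schwartz, $p(-\infty)=-1/\bar z_1$ and $p(+\infty)=-1/z_1$. The polynomial $\det D$ is real and vanishes at $z_1$, so it equals $(1-z/z_1)(1-z/\bar z_1)$. It follows that
\begin{gather}
a(z;\tilde u)=a(z;u)\frac{1-z/\bar z_1}{1-z/z_1},\qquad
\binom\beta\alpha(u)=\frac{\operatorname{adj}D}{1-z/\bar z_1}\binom\beta\alpha(\tilde u),\label{dar}\\
|p|=|z_1|^{-1},\qquad|s|^2\le8|z_1|^{-1}.\label{darb}
\end{gather}
In particular $\tilde u$ is regular and has the same measure $\mu$ as $u$.

\begin{lemma}\label{rational}
If $q$ is invisible, then its Jost solution $(\beta,\alpha)(x,z)$ is rational in $z$, and
\begin{equation}\label{wr}
\alpha\alpha^*-\tfrac z2\beta\beta^*=1.
\end{equation}
As $z\to\infty$, $\alpha$ is bounded and $\beta\to0$. The poles are positive real numbers. At each pole $\alpha$ and $\beta$ have the same order, and neither the poles nor their orders depend on $x$.
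\end{lemma}

\begin{proof}
Take regular $q_n\to q$ in $L^2$. By \eqref{lip}, $A(\cdot;q_n)\to1$ uniformly on every closed sector in $\C^+$. So the arguments of its zeros tend to $0$ or $\pi$. By \eqref{mass}, along a subsequence a fixed number $k$ of the zeros have positive real part. The expression \eqref{arg} is $o(1)$ uniformly in $\kappa>0$. Letting $\kappa\to0$ gives
\[
\mu_n(\R)+4\sum_{\re z_j<0}\theta_j=4\sum_{\re z_j>0}\arg z_j+o(1)=o(1).
\]
Remove the $k$ zeros with positive real part, one at a time. By \eqref{mass}, the resulting potential tends to $0$ in $L^2$, so its Jost solution tends to $(0,1)$.

In each of the $k$ matrix factors from \eqref{dar}, multiply numerator and denominator by $|z_j|/(1+|z_j|)$. By \eqref{darb}, the numerators then have bounded coefficients. Along a subsequence, each denominator tends to $(\lambda_j-z)/(1+\lambda_j)$ with $\lambda_j\in[0,\infty]$, interpreted as $1$ if $\lambda_j=\infty$. Hence $(\beta,\alpha)$ is rational, with numerators of degree at most $k$ and a denominator that is independent of $x$ and has only nonnegative roots.

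On the imaginary axis we have $|\alpha|+|z|^{1/2}|\beta|\le C$. This excludes a pole at $0$ and gives the behavior at infinity. The left side of \eqref{wr} is independent of $x$ by \eqref{S}. It tends to $1$ as $x\to-\infty$, since the numerators then converge coefficientwise.

Let $n\geq 1$ be the largest order of a pole at $\lambda$, over all $x$. The leading Laurent coefficient $(\beta_0,\alpha_0)$ solves \eqref{S} at $z=\lambda$, so it never vanishes. By \eqref{wr}, $|\alpha_0|^2=\frac\lambda2|\beta_0|^2$, so neither component vanishes.
\end{proof}

If there is no pole, then $\beta=0$, $\alpha=1$ and $q=0$.

\subsection{One simple pole}

\begin{lemma}\label{single}
An invisible potential with exactly one pole, which is simple, is an algebraic soliton. Moreover, there is an absolute constant $c_0>0$ such that, for $0<\kappa\le\infty$,
\begin{equation}\label{sign}
dF_\kappa(Q_\lambda)Q_\lambda=8\pi\kappa^2\lambda^2\frac{\lambda^2+3\kappa^2}{(\lambda^2+\kappa^2)^2}\ge c_0H_\kappa(Q_\lambda).
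\end{equation}
For $\kappa=\infty$ the middle expression means $24\pi\lambda^2$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the pole. By \eqref{S} we have $\alpha(x,0)=1$, so \eqref{wr} gives
\[
\alpha=\frac{ze^{i\phi(x)}-\lambda}{z-\lambda},\qquad\beta=\frac{b(x)}{z-\lambda},\qquad|b|^2=4\lambda(1-\cos\phi),
\]
with $\phi$ real. System \eqref{S} becomes $b=iqe^{i\phi}$, $b_x=-\lambda q$ and $\phi_x=\frac12|q|^2$. Thus $\phi_x=2\lambda(1-\cos\phi)$. Up to a translation, $e^{i\phi}=(2\lambda x-i)/(2\lambda x+i)$. Then $b$ is a constant multiple of $e^{i\lambda x}/(2\lambda x-i)$, and $q=e^{i\vartheta}Q_\lambda$. Conversely, these formulas give the Jost solution of $Q_\lambda$ and show that $a\equiv A\equiv1$.

Let $(\dot\beta,\dot\alpha)$ be the derivative of the Jost solution in the direction $q=Q_\lambda$. From \eqref{S},
\[
\big(\alpha^*\dot\alpha-\tfrac z2\beta^*\dot\beta\big)_x=\tfrac z2(\bar q\alpha^*\beta-q\alpha\beta^*)=\alpha^*\alpha_x-\alpha\alpha^*_x=2i\phi_x\frac{z^2-\lambda z\cos\phi}{(z-\lambda)^2}.
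\]
The angle $\phi$ increases from $0$ to $2\pi$, and $dM(q)q=8\pi$. Integration gives
\[
dA(z;Q_\lambda)Q_\lambda=4\pi i\Big(\frac{z^2}{(z-\lambda)^2}-1\Big).
\]
Setting $z=i\kappa$ proves the identity in \eqref{sign}, and Lemma \ref{F}(i) extends it to $\kappa=\infty$. The inequality follows from $H_\kappa(Q_\lambda)\le C\min(\kappa^2,\lambda^2)$.
\end{proof}

\subsection{Time evolution at the poles}
Let $\mathcal M$ be the set of invisible potentials with a multiple pole or with at least two poles.

\begin{lemma}\label{clock}
The set $\mathcal M$ is invariant under translations and under \eqref{DNLS}. There is a Borel function $\Theta:\mathcal M\to\R$ such that every solution $q$ in $\mathcal M$ satisfies
\[
\Theta(q(t,x+\cdot))=\Theta(q(0,\cdot))+t\qquad(t,x\in\R).
\]
\end{lemma}

\begin{proof}
The flow preserves $A$. Fix an $x$ at which \eqref{Lax} holds. The fundamental matrix of \eqref{Lax} is entire in $z$ and invertible, so the poles and their orders do not depend on $t$.

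Let $\lambda$ be a pole of order $n$. By Lemma \ref{rational}, $\rho=\beta/\alpha^*$ is holomorphic and nonzero at $\lambda$. From \eqref{S}, \eqref{Lax} and \eqref{wr},
\[
\rho_x=iz\rho+q/(\alpha^*)^2,\qquad\rho_t=-iz^2\rho+g/(\alpha^*)^2.
\]
Since $(\alpha^*)^{-2}$ vanishes to order $2n$ at $\lambda$,
\[
\rho(t,x,z)=e^{i(zx-z^2t)}\rho(0,0,z)+O((z-\lambda)^{2n}).
\]
Put $X_\lambda=\im\partial_z\log\rho$ and $Y_\lambda=\im\partial_z^2\log\rho$, evaluated at $x=0$ and $z=\lambda$. Translating the solution by $(t,x)$ adds $x-2\lambda t$ to $X_\lambda$. If $n\ge2$, it adds $-2t$ to $Y_\lambda$.

Now let $\lambda$ be the largest pole. If it is multiple, set $\Theta=-Y_\lambda/2$. Otherwise let $\lambda'$ be the next pole and set $\Theta=(X_{\lambda'}-X_\lambda)/(2\lambda-2\lambda')$. The Jost solution depends continuously on $q\in L^2$. The poles and Laurent coefficients of a rational function are Borel functions of it, so $\Theta$ is Borel.
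\end{proof}

\subsection{Splitting into single solitons}

\begin{proposition}\label{split}
Let $\K_n$ be expanding and let $S_n\to\infty$. Suppose that $v_n$ is bounded in $C([0,S_n],H^1(\K_n))$ and solves \eqref{DNLS} up to an error that tends to $0$ in $L^\infty_sL^2_x$. Suppose also that $\sup_s|A(i\kappa;v_n(s))-1|\to0$ for each $\kappa>0$.

Then, along a subsequence, there are sets $J_n\subset[0,S_n]$ with $|J_n|/S_n\to1$ and the following property. For all $s_n\in J_n$ and $x_n\in\K_n$, every locally uniform subsequential limit of $v_n(s_n,x_n+\cdot)$ is zero or an algebraic soliton.
\end{proposition}

\begin{proof}
We average in the manner of Krylov and Bogolyubov. The $v_n$ are bounded in $H^1$ and their time derivatives are bounded in $H^{-1}$. So they are uniformly bounded and uniformly H\"older in $(s,x)$. Regard them as functions on $\R^2$, independent of $s$ for $s\le0$ and for $s\ge S_n$. Let $\mathcal X$ consist of $0$ and the closure of all their translates under locally uniform convergence. This is a compact metrizable space on which $\R^2$ acts continuously.

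Let $\nu_n$ be the image of the measure $S_n^{-1}ds\,dx$ on $[S_n^{1/2},S_n-S_n^{1/2}]\times\K_n$ under the map $(s,x)\mapsto v_n(s+\cdot,x+\cdot)$. The mass bound gives $\int|v(p)|^2d\nu_n\le C$ for every $p\in\R^2$. If $\{p_j\}$ is dense in $\R^2$, every function in $C_c(\mathcal X\setminus\{0\})$ is dominated by a multiple of $\sum2^{-j}|v(p_j)|^2$. Hence a subsequence of $\nu_n$ converges vaguely to a Radon measure $\nu$ on $\mathcal X\setminus\{0\}$, with $\int|v(0,0)|^2d\nu\le C$. The same domination shows that a fixed time shift changes the $\nu_n$-integral of a test function by $O(S_n^{-1})$. So $\nu$ is invariant under $\R^2$.

Each $v\in\operatorname{supp}\nu$ is a limit of translates of the $v_n$, by times far from $0$ and $S_n$. It is therefore a global solution of \eqref{DNLS} in $L^\infty_tH^1(\R)$. By Proposition \ref{local} it is the usual solution, and by Lemma \ref{limits} it is invisible.

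Let $\mathcal B\subset\operatorname{supp}\nu$ be a Borel set invariant under translations in $x$, and put $\sigma(\mathcal B)=\int_{\mathcal B}|v(0,0)|^2d\nu$. Invariance in $x$ and conservation of mass give
\begin{align*}
\int_{\mathcal B}|v(s,0)|^2d\nu&=\int_\R\int_{\mathcal B}\frac{|v(s,0)|^2|v(0,x)|^2}{M(v)}\,d\nu\,dx\\
&=\int_\R\int_{\mathcal B}\frac{|v(s,-x)|^2|v(0,0)|^2}{M(v)}\,d\nu\,dx=\sigma(\mathcal B).
\end{align*}
So the finite measure $\sigma$ is invariant under time shifts. By Lemma \ref{clock}, the disjoint sets
\[
\{v:\ v(0,\cdot)\in\mathcal M,\ j\le\Theta(v(0,\cdot))<j+1\},\qquad j\in\mathbb Z,
\]
are time shifts of one another. They therefore all have $\sigma$-measure zero. By invariance in $x$, the integral of $M(v)>0$ over each of them vanishes, so they are $\nu$-null.

By Lemma \ref{single}, $\nu$ is thus concentrated on the set $\mathcal Y$ of $v\in\mathcal X$ for which $v(0,\cdot)$ is zero or an algebraic soliton. This set is closed, because $\|Q_\lambda\|_\infty^2=8\lambda$.

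For $\eta>0$, the set $\mathcal C_\eta=\{v:\operatorname{dist}(v,\mathcal Y)\ge\eta\}$ is compact and $\nu$-null, so $\nu_n(\mathcal C_\eta)\to0$. There is an $r>0$ such that translations by $|x|\le r$ map $\mathcal C_{2\eta}$ into $\mathcal C_\eta$. Hence the set of $s$ for which some $v_n(s+\cdot,x+\cdot)$ lies in $\mathcal C_{2\eta}$ has measure at most $2S_n^{1/2}+S_n\nu_n(\mathcal C_\eta)/r=o(S_n)$. Let $\eta$ tend to $0$ slowly with $n$.
\end{proof}

\section{Global Existence}\label{sec:global}

\subsection{Dissipation near a sum of algebraic solitons}

\begin{lemma}\label{inst}
Let $\K_n$ be expanding and let $v_n$ be bounded in $H^1(\K_n)$. Suppose that every locally uniform subsequential limit of translates of $v_n$ is zero or an algebraic soliton. Let $h_n=f_n-\Gamma_nv_n$, where
\[
\re\Gamma_n\ge\gamma,\qquad\|\Gamma_n\|_\infty+\|f_n\|_2\le C,\qquad\|\partial_x\Gamma_n\|_\infty+\|\partial_xf_n\|_2\to0.
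\]
Let $\kappa_n\in[\delta,\infty]$ with $\delta>0$, and suppose $|A(i\kappa_n;v_n)-1|\le\frac12$ whenever $\kappa_n<\infty$. Then, with $c_1=\min(c_0,2)$,
\[
dF_{\kappa_n}(v_n)h_n\le-c_1\gamma H_{\kappa_n}(v_n)+o(1).
\]
\end{lemma}

\begin{proof}
We may pass to subsequences, and we assume $\kappa_n\to\kappa\le\infty$. If $\|v_n\|_\infty\not\to0$, translate to a maximum point, subtract the limit, and repeat. Each step lowers the mass by $4\pi+o(1)$, so the process ends with
\[
v_n=\sum_{j=1}^kq_j(\cdot-x_n^j)+r_n,\qquad\|r_n\|_\infty\to0.
\]
The $q_j$ are algebraic solitons, and the distances between the $x_n^j$ tend to infinity. On a circle we cut the $q_j$ off smoothly to a period. Let $\Gamma_n(x_n^j)\to\Gamma^j$ and put $k_n=f_n-\Gamma_nr_n$. Then $k_n$ is bounded in $H^1$, $\|k_n\|_\infty\to0$, and
\[
h_n=-\sum_j\Gamma^jq_j(\cdot-x_n^j)+k_n+o_{H^1}(1).
\]
By weak convergence, $H_{\kappa_n}(v_n)=\sum_jH_\kappa(q_j)+H_{\kappa_n}(r_n)+o(1)$. We claim that
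\begin{equation}\label{dec}
dF_{\kappa_n}(v_n)h_n=-\sum_jdF_\kappa(q_j)(\Gamma^jq_j)+dH_{\kappa_n}(r_n)k_n+o(1).
\end{equation}

Suppose first that $\kappa<\infty$. Apply Lemma \ref{fact} $k$ times to the pair $(v_n+sh_n,\bar v_n+s\bar h_n)$, with $s$ complex. Apply Lemma \ref{ric} to the last factor, for which $\omega_{\kappa_n}(r_n+sk_n)\to0$. With the same convention for pairs, we obtain
\[
A(i\kappa_n;v_n+sh_n)=e^{\ell_{\kappa_n}(r_n+sk_n)}\prod_jA(i\kappa;q_j-s\Gamma^jq_j)+o(1).
\]
By Vitali's theorem we may differentiate at $s=0$, where every factor is bounded away from zero. The logarithmic derivative gives \eqref{dec}.

If $\kappa=\infty$, Lemma \ref{F}(i) lets us replace $F_{\kappa_n}$ by $H_{\kappa_n}+(E-H_\infty)$. In this polynomial functional, the cross terms tend to zero by weak convergence. The quartic and sextic terms in $r_n,k_n$ tend to zero because $\|r_n\|_\infty+\|k_n\|_\infty\to0$. This proves \eqref{dec} again.

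Since $F_\kappa$ is phase invariant, $dF_\kappa(q_j)(\Gamma^jq_j)=(\re\Gamma^j)\,dF_\kappa(q_j)q_j$. Now use \eqref{sign} for the solitons and \eqref{dH} for $r_n$.
\end{proof}

\subsection{Loss of energy along a singular solution}
For the rest of this section, suppose that $u$ is a maximal solution with $t_*<\infty$. Then $N(t)=\|u_x(t)\|_2$ is unbounded. By \eqref{evol} and Gronwall's inequality, $\|u\|_2$ and $\|h\|_2$ are bounded on $[0,t_*)$ by some $K$. Constants may now depend on $K,\gamma,L$ and on the norms of $\Gamma$ and $f$ on $[0,t_*]$.

By \eqref{evol} and \eqref{lip}, the functions $t\mapsto A(z;u(t))$ are Lipschitz, uniformly for $z$ in a sector. So they have a limit $A_*(z)$ as $t\to t_*$. At each fixed $t$ we have $A(i\kappa;u(t))\to1$, and therefore
\begin{equation}\label{unif}
\lim_{\kappa\to\infty}\ \sup_{t<t_*}|A(i\kappa;u(t))-1|=0.
\end{equation}

\begin{lemma}\label{lower}
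There is a $C_0$ such that $\lim_{t\to t_*}F_\kappa(u(t))\ge-C_0$ for all large $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{unif}, $A_*(i\kappa)\to1$. On the line we apply Lemma \ref{closure}.

On the circle, take $t_n\to t_*$ such that $u(t_n)$ converges weakly in $L^2$ to some $u_*$. Solutions of \eqref{S} with fixed initial values are bounded in $H^1(0,L)$, so they converge uniformly to the solutions for $u_*$. Thus $a(z;u(t_n))\to a(z;u_*)$, and $A_*$ is a constant multiple of $A(\cdot;u_*)$. The constant is $1$, as we see at $i\infty$. Now apply Lemma \ref{F}(iii).
\end{proof}

Given $t_1<t_*$, write $N_1=N(t_1)$ and rescale:
\begin{equation}\label{resc}
v(s,y)=N_1^{-1/2}u(t_1+sN_1^{-2},y/N_1).
\end{equation}
Then $v$ solves \eqref{D} with coefficients $N_1^{-2}\tilde\Gamma$ and $N_1^{-2}\tilde f$, where
\[
\re\tilde\Gamma\ge\gamma,\qquad\|\tilde\Gamma\|_\infty+\|\tilde f\|_2\le C,\qquad\|\tilde\Gamma_y\|_\infty+\|\tilde f_y\|_2\le C/N_1.
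\]
Also $F_\kappa(u)=N_1^2F_{\kappa/N_1}(v)$, and $H_\kappa$ scales in the same way. In particular $|\frac d{dt}E(u)|\le CN^2$ when $N\ge1$.

\begin{lemma}\label{window}
There is a $C_1$ with the following property. For every $S>0$, if $N(t_1)$ is sufficiently large, then $t_2=t_1+SN(t_1)^{-2}<t_*$ and
\[
C_1^{-1}\le N(t)/N(t_1)\le C_1\qquad(t_1\le t\le t_2).
\]
Consequently $N(t)\to\infty$ as $t\to t_*$.
\end{lemma}

\begin{proof}
Suppose this fails for some $S$, along a sequence with $N(t_1)\to\infty$. Since $N$ is continuous and unbounded, the rescaled solutions $v_n$ have a first time $s_n\le S$ at which $\|\partial_yv_n\|_2$ equals $C_1$ or $C_1^{-1}$. Label the two times $0,s_n$ as $s_n',s_n''$ so that
\[
\|\partial_yv_n(s_n')\|_2=b,\qquad\|\partial_yv_n(s_n'')\|_2=C_1b,\qquad b\in\{1,C_1^{-1}\}.
\]
We have $E(v_n(s_n''))=E(v_n(s_n'))+o(1)\le C(K)b^2+o(1)$. If $C_1$ is large, Lemma \ref{F}(iv) then gives $K\|v_n(s_n'')\|_\infty^2\ge C_1b/2$.

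Translate to a maximum point of $|v_n(s_n'')|$, and pass to a locally uniform limit $q$, with $s_n'\to s'$ and $s_n''\to s''$. Then $q$ solves \eqref{DNLS} on the line between these two times, and $\|q_y(s')\|_2\le b$. By uniqueness and \eqref{apriori},
\[
C_1b/2\le K\|q(s'')\|_\infty^2\le K^2\|q_y(s'')\|_2\le K^2C_*b.
\]
This is false if $C_1>2K^2C_*$.

Taking $S=1$, we see that $t_*-t>N(t)^{-2}$ whenever $N(t)$ is large. So $N$ cannot take a fixed large value at times arbitrarily close to $t_*$. Since it is continuous and unbounded, it tends to infinity.
\end{proof}

\begin{proposition}\label{loss}
For every $\delta>0$ there exist $S$ and $N_0$ such that, if $N(t_1)\ge N_0$ and $t_2=t_1+SN(t_1)^{-2}$, the following hold.
\begin{enumerate}
\item[(i)] $E(u(t_2))\le E(u(t_1))-1$.
\item[(ii)] If $E(u)\le\frac14N^2$ on $[t_1,t_2]$, then $F_\kappa(u(t_2))\le F_\kappa(u(t_1))-1$ for all $\kappa\ge\delta N(t_1)$.
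\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise, for each $S=n$ we can choose a counterexample for which $N(t_1)\ge n$ and Lemma \ref{window} applies. Let $v_n$ be its rescaling \eqref{resc}, and put $h_n=\tilde f-\tilde\Gamma v_n$. Set $\kappa_n=\infty$ if (i) fails, and $\kappa_n=\kappa/N(t_1)\ge\delta$ if (ii) fails. By \eqref{evol} and scaling, the failure means that
\begin{equation}\label{fail}
\int_0^ndF_{\kappa_n}(v_n(s))h_n(s)\,ds>-1.
\end{equation}
The $v_n$ and $h_n$ are uniformly bounded in $H^1$. So the integrand is uniformly bounded, by Lemma \ref{F}(i) for large $\kappa_n$, and by \eqref{lip} and \eqref{unif} for bounded $\kappa_n$. Moreover $H_{\kappa_n}(v_n(s))\ge c>0$, by Lemma \ref{window} in case (i), and by Lemmas \ref{window} and \ref{F}(iv) in case (ii).

By \eqref{unif}, Proposition \ref{split} applies to $v_n$. Lemma \ref{inst} then applies along every sequence $s_n\in J_n$. Hence, for large $n$, the integrand is at most $-c_1\gamma c/2$ throughout $J_n$. Since $|J_n|/n\to1$, the integral in \eqref{fail} tends to $-\infty$. This is a contradiction.
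\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{local}, it remains to exclude $t_*<\infty$. Proposition \ref{loss} does not cover the times at which $N\gg\kappa$. To handle them we average over the spectral parameter. For $R\ge2$ and large $\kappa$, set
\[
\mathcal F_\kappa(t)=\int_\kappa^{R\kappa}F_\vk(u(t))\,\frac{\kappa^2\,d\vk}{\vk^3}.
\]
The total weight in this integral lies between $\frac14$ and $\frac12$.

Suppose that $E(u)\le\frac14N^2$ and $N\ge R\kappa$ at some time. By Lemma \ref{F}(iv), $H_\vk(u)\ge c\vk^2$ for $\kappa\le\vk\le R\kappa$. From \eqref{dH} and Lemma \ref{F}(ii),
\[
\vk^{-2}dF_\vk(u)h\le-2\gamma c+C\big(\vk^{-1}+\omega_\vk(u)^2+\omega_\vk(h)^2\big).
\]
Integrating against $d\vk/\vk$ and using \eqref{hilb}, we get
\[
\kappa^{-2}\mathcal F_\kappa'\le-2\gamma c\log R+C_2,
\]
with $c$ and $C_2$ independent of $R$ and $\kappa$. Fix $R$ so that the right side is negative. Then, for all large $\kappa$,
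\begin{equation}\label{mono}
\mathcal F_\kappa'(t)\le0\quad\text{whenever }E(u(t))\le\tfrac14N(t)^2\text{ and }N(t)\ge R\kappa.
\end{equation}

Take $S$ from Proposition \ref{loss} with $\delta=(C_1R)^{-1}$. Choose $t_0$ so close to $t_*$ that Lemma \ref{window} and Proposition \ref{loss} apply at all later times, and put
\[
t_{k+1}=t_k+SN(t_k)^{-2}.
\]
All the $t_k$ are less than $t_*$. The steps tend to zero, so $N(t_k)\to\infty$ and $t_k\to t_*$.

The sequence $E(u(t_k))$ decreases, and $E(u)$ varies by at most $CS$ on each $[t_k,t_{k+1}]$. So $E(u)$ is bounded above. After discarding finitely many $t_k$, we have $E(u)\le\frac14N^2$ on $[t_0,t_*)$.

Fix a large $\kappa$. If $N(t_k)\ge C_1R\kappa$, then $N\ge R\kappa$ on $[t_k,t_{k+1}]$, and \eqref{mono} gives $\mathcal F_\kappa(t_{k+1})\le\mathcal F_\kappa(t_k)$. If $N(t_k)<C_1R\kappa$, then $\kappa\ge\delta N(t_k)$, and Proposition \ref{loss}(ii) gives $\mathcal F_\kappa(t_{k+1})\le\mathcal F_\kappa(t_k)-\frac14$. Summing over $k$ and using Lemma \ref{lower},
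\[
\tfrac14\#\{k:\ N(t_k)<C_1R\kappa\}\le\mathcal F_\kappa(t_0)+C_0.
\]
Let $\kappa\to\infty$. The left side tends to infinity. The right side stays bounded, because $F_\vk(u(t_0))\to E(u(t_0))$ by Lemma \ref{F}(i). This contradiction proves the theorem. \qed

\section{Amplification by Weak Damping}\label{sec:amp}

\begin{proof}[Proof of Theorem \ref{amp}]
For $Q=Q_{\lambda,\theta}$, direct integration gives
\[
M=4(\pi-\theta),\qquad P=-4\lambda\sin\theta,\qquad\|Q\|_4^4=16\lambda\big(\sin\theta+(\pi-\theta)\cos\theta\big).
\]
Thus $(M,P)$ are coordinates on the family of solitons. In the slow time $s=\gamma t$, identity \eqref{evol} reads
\begin{equation}\label{slow}
M'=-2M,\qquad P'=-2P-\|u\|_4^4.
\end{equation}
If $u$ is replaced by the soliton with the same mass and momentum, the solution of \eqref{slow} is \eqref{law}. So it suffices to show that $u$ stays within $O(\gamma^{1/2})$ of that soliton, modulo phase and translation. We prove this for as long as the distance is small and $(M,P)$ stays in a compact neighborhood of the curve \eqref{law}. A continuity argument and \eqref{slow} then cover all of $[0,s_1]$.

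Put $v=u\exp(\frac i2\int_{-\infty}^x|u|^2)$. This change of variables is locally bi-Lipschitz on $H^1$. It gives $P=\im\int\bar vv_x$ and $E=\int|v_x|^2+\frac12\im(|v|^2\bar vv_x)$, and
\[
v_t=-\tfrac i2\nabla E(v)-\gamma Y(v),\qquad Y(v)=v+iv\int_{-\infty}^x|v|^2.
\]
Let $\phi=\phi(t)$ be the gauged soliton profile with the same mass and momentum as $v(t)$. It is a critical point of $\mathcal S=\frac12(E+\omega M-cP)$, where $\omega=\lambda^2$ and $c=2\lambda\cos\theta$. Write
\[
v=e^{i\vartheta}(\phi+w)(x-y),\qquad w\perp i\phi,\ \phi_x.
\]
Equality of the masses and momenta shows that $\langle w,\phi\rangle$ and $\langle w,i\phi_x\rangle$ are $O(\|w\|_{H^1}^2)$. By \cite[Proposition 2.1]{LW}, the Hessian $\mathcal S''(\phi)$ is $H^1$-coercive on the orthogonal complement of $i\phi,\phi_x,\phi,i\phi_x$. Therefore $d=\frac12(E(v)-E(\phi))$ is comparable to $\|w\|_{H^1}^2$.

Choose $Z=Y(\phi)-b_1\partial_\omega\phi-b_2\partial_c\phi$ orthogonal to $\phi$ and $i\phi_x$. This is possible because $(M,P)$ are coordinates. Since $\mathcal S''\partial_\omega\phi=-\phi$ and $\mathcal S''\partial_c\phi=-i\phi_x$, we find
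\[
\dot d=-\gamma\langle\mathcal S'(v),Y(v)\rangle=-\gamma\langle\mathcal S'(\phi+w),Z\rangle+O(\gamma d).
\]
On the other hand, in $H^{-1}$,
\[
w_t=-i\mathcal S'(\phi+w)+i(\omega-\dot\vartheta)(\phi+w)+(\dot y-c)(\phi+w)_x+O(\gamma).
\]
Differentiating the orthogonality conditions gives $|\omega-\dot\vartheta|+|\dot y-c|=O(d^{1/2}+\gamma)$. Hence $J=\langle w,iZ\rangle$ satisfies
\[
\dot J=-\langle\mathcal S'(\phi+w),Z\rangle+O(d+\gamma).
\]
It follows that $\frac d{dt}(d-\gamma J)=O(\gamma d+\gamma^2)$, while $|\gamma J|\le d/2+C\gamma^2$. Since $d(0)=J(0)=0$, Gronwall's inequality gives $d=O(\gamma)$ for $t\le s_1/\gamma$. This proves the first assertion.

The data $Q_{1,\theta_0}$ have mass less than $4\pi$ and stay bounded in $H^1$ as $\theta_0\to0$. At the time when $\theta(s)=\pi/2$, the soliton in \eqref{law} has $\|Q\|_\infty^2=4\lambda(s)\ge4/\sin\theta_0$. Since $\|u\|_\infty^2\le\|u\|_2\|u_x\|_2$, choosing first $\theta_0$ and then $\gamma$ small makes $\sup_t\|u_x(t)\|_2/\|u_x(0)\|_2$ as large as we wish. Scaling preserves this ratio and the mass, and it changes $\gamma$ to any prescribed positive value.
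\end{proof}

\appendix
\section{The Local Theory}\label{app}

\begin{proof}[Proof of Proposition \ref{local}]
Let $m=1$. With $\Phi=\int_{-\infty}^x|u|^2$ and $v=e^{i\Phi}u$, equation \eqref{D} becomes
\[
v_t=iv_{xx}+v^2\bar v_x+\tfrac i2|v|^4v+G,\qquad G=e^{i\Phi}h+2iv\int_{-\infty}^x\re(\bar uh).
\]
The term $G\in H^1$ is a Lipschitz function of $(v,\Gamma,f)$ on bounded subsets of $H^1\times W^{1,\infty}\times H^1$. It therefore does not affect the contraction argument of Takaoka \cite{Ta}. That argument gives a solution on an interval determined by these norms, with Lipschitz dependence and persistence of regularity.

For uniqueness we follow \cite{HO}. If $v\in L^\infty_tH^1$ is a solution and $\psi=v_x-\frac i2|v|^2v$, then
\[
v_t=iv_{xx}+v^2\bar\psi+G,\qquad\psi_t=i\psi_{xx}-\psi^2\bar v+G_x-\tfrac i2(2|v|^2G+v^2\bar G).
\]
On bounded subsets of $H^1$, the terms $v^2\bar\psi$ and $\psi^2\bar v$ are Lipschitz with values in $L^1$. The terms containing $G$ are Lipschitz with values in $L^2$. The Strichartz estimate from $L^{4/3}_tL^1_x+L^1_tL^2_x$ to $L^\infty_tL^2_x$ now gives uniqueness. This includes the case $\Gamma=f=0$.

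For $m=2$, local well-posedness in either geometry follows from the energy method of \cite{TF1}, in which $h$ is a term of order zero. The functionals in \eqref{evol} are conserved by \eqref{DNLS}, so the chain rule gives \eqref{evol} for smooth solutions. The general case follows by approximating $u_0$ and the function $h\in C_tH^m$, regarded as a prescribed force.

It remains to continue $H^2$ solutions while the $H^1$ norm is bounded. Equation \eqref{DNLS} has a further conserved quantity $E_2$ \cite{KN,TF2}. It is $\|u_{xx}\|_2^2$ plus integrals of monomials in $u,\bar u$ of degree $4,6,8,10$, carrying $3,2,1,0$ derivatives respectively. The identity \eqref{evol} also holds for $E_2$. When the $H^1$ norm is bounded, integration by parts and interpolation give
\[
E_2=\|u_{xx}\|_2^2+O(1+\|u_{xx}\|_2),\qquad|dE_2(u)h|\le C(1+\|u_{xx}\|_2^2).
\]
Gronwall's inequality then bounds the $H^2$ norm.
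\end{proof}

\end{document}
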